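\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Yc}{\mathcal{Y}}
\DeclareMathOperator{\EMD}{EMD}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\supp}{supp}

\title{Tight measurement bounds for sparse recovery in sketchable norms and for planar $k$-median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many linear measurements are needed to find a near-best $k$-sparse approximation of a vector $x$ in a given norm. Suppose the norm has a linear sketch of length $s$ and distortion $D$, and the $k$-sparse vectors have doubling dimension $d$. Backurs, Indyk, Price, Razenshteyn and Woodruff obtained approximation $(1+\eps)D$, plus an additive error $\tau\|x\|$, from $O(s(d\log(D/\eps)+\log\log(1/\tau)))$ measurements. We eliminate the additive error, replacing $\log\log(1/\tau)$ by $\log\log s$. For approximation $O((sD)^{1.01})$ we show that $O(d)$ measurements suffice, and for this and every larger approximation factor we determine the optimal number of measurements up to an absolute constant.

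For the Earth-Mover Distance over $[\Delta]^2$, that is, for planar $k$-median, we obtain approximation $1+\eps$ from $O_\eps(k\log\log(\Delta^2/k))$ measurements, which matches the known lower bound. The best earlier approximation with a comparable number of measurements was $O(\log k+\log\log\Delta)$. The same sketch gives a one-pass algorithm for dynamic streams whose space is optimal for constant $\eps$.
\end{abstract}

\section{Introduction}

A sparse recovery scheme compresses a vector $x\in\R^n$ into a few linear measurements, from which one can reconstruct $x$ almost as well as its best description by $k$ coordinates does. Such schemes underlie compressive sensing~\cite{CRT} and many streaming algorithms. Fix a norm $\|\cdot\|$, let $Y$ be the set of $k$-sparse vectors, and put $\opt(x)=\min_{y\in Y}\|x-y\|$. We use the standard randomized formulation.
\begin{quote}
A scheme with $m$ measurements and approximation factor $K$ is a random $m\times n$ matrix $A$ and a decoder such that, for each $x$, with probability at least $2/3$ the decoder maps $(A,Ax)$ to a vector $\widehat x$ with
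\begin{equation}\label{e:goal}
\|x-\widehat x\|\le K\cdot\opt(x).
\end{equation}
\end{quote}
For $\ell_1$ and $\ell_2$ and constant $K$, the optimal $m$ is $\Theta(k\log(n/k))$~\cite{CRT,DIPW}.

General norms were first treated by Backurs, Indyk, Price, Razenshteyn and Woodruff~\cite{BIPRW}. Say that the norm has an \emph{$(s,D)$-sketch} if there are a random $s\times n$ matrix $S$ and a measurable estimator $E$, which may depend on $S$, such that
\[
\Pr\bigl[\|z\|\le E(Sz)\le D\|z\|\bigr]\ge 2/3\qquad\text{for every }z\in\R^n .
\]
(Their hypothesis concerns $\|x-y\|$ for $k$-sparse $y$, and it gives this one for $y=0$.) Let $d$ be the doubling dimension of $Y$. Their main theorem~\cite[Theorem 1.1]{BIPRW} achieves
\begin{equation}\label{e:old}
\|x-\widehat x\|\le(1+\eps)D\opt(x)+\tau\|x\|
\quad\text{with}\quad
m=O\bigl(s\,(d\log(D/\eps)+\log\log(1/\tau))\bigr).
\end{equation}
They complement it by a lower bound of $\Omega(d/\log K)$, stated for non-negative vectors and for norms within a polynomial factor of $\ell_2$.

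Three gaps remain. First, no finite $m$ in~\eqref{e:old} gives~\eqref{e:goal}, and the authors leave open whether the dependence on $\tau$ is needed. Second, the two bounds are far apart once $s$, $D$ or $K$ grows. Third, in the main application, the Earth-Mover Distance, the approximation factor is not a constant. We know of no later work that closes any of these gaps.

\subsection{Our results}

Our first theorem removes the precision parameter, keeping the hypothesis and the approximation factor of~\eqref{e:old}.

\begin{theorem}\label{t:main}
Suppose that a norm on $\R^n$ has an $(s,D)$-sketch and that the $k$-sparse vectors have doubling dimension $d$. For every $0<\eps<1/3$ there is a scheme with
\[
m=O\bigl(s\,(d\log(D/\eps)+\log\log(4s))\bigr)
\]
measurements that, for each $x$, with probability at least $2/3$ outputs a $k$-sparse $\widehat x$ with
\[
\|x-\widehat x\|\le(1+\eps)D\opt(x).
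\]
\end{theorem}

Thus $\tau=0$ costs what $\tau=1/(4s)$ costs in~\eqref{e:old}. The bound is simply $O(sd\log(D/\eps))$ whenever $\log s\le(D/\eps)^{O(d)}$. We do not know whether the last term can be dropped for still longer sketches.

The factors $s$ and $\log D$ can also be removed from $m$, at a price in the approximation factor. To state this sharply we measure dimension at the resolution that a $K$-approximation can see. Let $\Pi(t)$ be the largest number of $k$-sparse vectors that have pairwise distances greater than $R/t$ and lie in a ball of radius $R$ with a $k$-sparse center, over all such balls. For $K\ge2$ put
\[
d_K=\sup_{t\ge K}\frac{\log\Pi(t)}{\log t}.
\]
One always has $\max(k,d/\log K)\le d_K\le 3d$ (see Preliminaries).

\begin{theorem}\label{t:coarse}
There is an absolute constant $c_0\ge1$ with the following property. Suppose that a norm has an $(s,D)$-sketch, and let $B=c_0sD$. For every $K\ge 2B$ there is a scheme with approximation factor $K$, $k$-sparse output and success probability $0.97$ that uses
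\[
m=O\Bigl(d_K\cdot\frac{\log K}{\log(K/B)}\Bigr)
\]
measurements. In particular, $O(d)$ measurements give approximation $O((sD)^{1.01})$.
\end{theorem}

As in~\cite{BIPRW}, the decoders for general norms are not efficient. Unlike that paper, we do not treat quasi-norms.

\paragraph{Lower bound.} The parameter $d_K$ is also a lower bound, with no assumption on the norm.

\begin{theorem}\label{t:lower}
For every norm and every $K\ge2$, every scheme with approximation factor $K$ uses at least $d_K/9$ measurements.
\end{theorem}

\begin{corollary}
For every norm with an $(s,D)$-sketch, every $k$ and every $K\ge(2c_0sD)^{1.01}$, the optimal number of measurements is $\Theta(d_K)$, with absolute implied constants.
\end{corollary}

For norms with $s,D=O(1)$, this determines the whole trade-off between sparsity, approximation and measurements, for all $K$ above a constant.

\paragraph{Earth-Mover Distance.} Let $x$ now be a non-negative vector indexed by $[\Delta]^2$, viewed as a weighted point set. Under the Earth-Mover Distance (EMD), $\opt(x)$ is the optimal $k$-median cost of $x$. This norm has no sketch of constant size and distortion~\cite{AKR}, so the generic theorems cannot give constant approximation with the right number of measurements. We show that sparse recovery does not share this limitation.

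\begin{theorem}\label{t:emd}
For $1\le k\le\Delta^2$ and $0<\eps<1/3$ there is a scheme with
\[
m=O\bigl(k\,\eps^{-4}\log(1/\eps)\cdot\log\log(16\Delta^2/k)\bigr)
\]
measurements that, for each non-negative $x$ over $[\Delta]^2$, with probability at least $3/4$ outputs a non-negative $k$-sparse $\widehat x$ of the same mass with $\EMD(x,\widehat x)\le(1+\eps)\opt(x)$.
\end{theorem}

For $k\ge2$ and constant $\eps$ this meets the lower bound in Figure~\ref{f:emd}. We have not optimized the dependence on $\eps$.

\begin{figure}[h]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
Reference & Measurements & Approximation & Additive error\\
\hline
\cite{IP} & $k\log(\Delta^2/k)$ & $O(1)$ & no\\
\cite{BIPRW} & $k\log\log\Delta\cdot\log(\log k+\log\log\Delta)$ & $O(\log k+\log\log\Delta)$ & yes\\
\cite{BIPRW} & $k\log^{\delta}\Delta$ & $O(\log k)$ & yes\\
Theorem~\ref{t:emd} & $k\log\log(\Delta^2/k)$ & $1+\eps$ & no\\
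\hline
\cite[Theorem E.6]{BIPRW} & $\Omega(k\log\log(\Delta^2/k)/\log K)$ for $k\ge 2$ & $K\ge2$ & \\
\hline
\end{tabular}
\caption{Sparse recovery under EMD, for constant $\eps,\delta>0$. Constant factors and the measurements spent on precision are omitted.}
\label{f:emd}
\end{figure}

For point sets the scheme can be implemented efficiently.

\begin{theorem}\label{t:stream}
If $x$ is an integer vector of mass at most $N$, the guarantee of Theorem~\ref{t:emd} can be achieved in one pass over a stream of insertions and deletions with $O(m\log(N\Delta))$ bits, including the random seed. Moreover, in time polynomial in $k$, $1/\eps$ and $\log(N\Delta)$ one can compute from the sketch a set of $O(k\eps^{-4}\log(1/\eps))$ weighted points such that, with probability at least $3/4$, every $(1+\eps)$-approximate solution for this set is a $(1+O(\eps))$-approximate solution for $x$.
\end{theorem}

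Here a solution consists of $k$ centers and their weights, and its cost is measured in EMD. For $k\ge 2$, $N=\Delta^{O(1)}$ and constant approximation, this streaming problem requires $\Omega(k\log\log(\Delta^2/k)\log\Delta)$ bits~\cite[Theorem B.3 and Corollary C.3]{BIPRW}. So the space bound is tight for constant $\eps$.

Earlier one-pass $(1+\eps)$-approximations for dynamic streams~\cite{FS,BFLSY,GJKWXZ} use a number of words that is polylogarithmic in $\Delta$. Cohen-Addad, Woodruff and Zhou~\cite{CWZ} reach a polynomial in $\log\log(N\Delta)$ with two passes, and without deletions the number of words need not depend on $N$ or $\Delta$~\cite{WWXZ}. These algorithms also work in higher dimensions and estimate the clustering cost. Ours finds a solution without estimating its cost, so the one-pass lower bounds of~\cite{CWZ} for cost estimation do not apply to it.

\subsection{Our techniques and related work}

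The decoder of~\cite{BIPRW} descends through a hierarchy of nets, following~\cite{KL}. A black-box sketch may fail at each scale with the same probability, and the union bound over scales produces the term $\log\log(1/\tau)$. We first convert the sketch into a single measurement whose probability of shrinking a vector by a factor $t$ is $O(1/t)$. Failure probabilities are then summable over infinitely many scales, and the decoder can pick the finest scale at which some net point fits the measurements. Summing over annuli in this way goes back to the nearest-neighbor-preserving embeddings of Indyk and Naor~\cite{IN}; see also~\cite{EMP}. This gives Theorem~\ref{t:coarse}. Started from its output, the descent of~\cite{BIPRW} visits only $O(\log(2sD))$ scales, which gives Theorem~\ref{t:main}. The details are in Section~\ref{s:upper}.

The conversion is a linear embedding into $\ell_{1/2}$ with distortion $O(sD)$. Andoni, Krauthgamer and Razenshteyn~\cite{AKR} proved that sketches of $s$ \emph{bits} yield such embeddings into $\ell_{1-\eps}$. We need the statement for $s$ \emph{real} measurements, with no loss for discretization. We keep their use of duality, but replace information complexity by a comparison of two Gaussians and a leverage score argument like the one in~\cite{CLMMPS}.

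The lower bound uses the multiscale inputs of~\cite{DIPW,BIPRW}. Instead of rounding the measurements and reducing from a communication problem, we bound the information dimension of their distribution, in the spirit of~\cite{FH,WV}. This is why no comparison with $\ell_2$ is needed. The details are in Appendix~\ref{s:lower}.

For EMD we use the randomly shifted grid embedding of~\cite{Cha,IT}. Both~\cite{IP} and~\cite{BIPRW} measure its error in $\ell_1$, where the errors of different scales add up. We measure it in $\ell_2$, and show that $\kappa\ge 2k$ points approximate $x$ with error $O(\opt(x)/\sqrt\kappa)$, whatever the number of scales. This resembles the weak-$\ell_1$ estimate for Haar coefficients of functions of bounded variation~\cite{CDPX}. As in~\cite{IP}, non-negativity makes the coordinates decay down the tree. Hence the vectors we must tell apart are concentrated near a fixed set of $O(\kappa\log\Delta)$ cells, and the usual restricted isometry argument~\cite{BDDW,CRT} needs only $O(\kappa\log\log\Delta)$ rows. To return to EMD we expand a cost function as a telescoping sum over cells, as in~\cite{BFLSY,GJKWXZ}. The new point is that the \emph{difference} of two cost functions needs only $O_\eps(k)$ terms. The details are in Section~\ref{s:emd}.

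\section{Preliminaries}

Logarithms are in base $2$.

\paragraph{EMD.} Let $|p-q|$ be the $\ell_1$ distance in the plane; the proofs hold unchanged for the $\ell_2$ distance. The mass of a vector is the sum of its entries, and $x(Q)=\sum_{p\in Q}x_p$. For non-negative $x,y$ of equal mass, $\EMD(x,y)$ is the least cost of transporting $x$ to $y$. By linear programming duality it is the maximum of $\langle f,x-y\rangle$ over $1$-Lipschitz functions $f$. For $C\subseteq[\Delta]^2$ put $\cost(x,C)=\sum_px_p\dist(p,C)$. This is the least EMD from $x$ to a vector supported on $C$, so under EMD we have $\opt(x)=\min_{|C|\le k}\cost(x,C)$.

\paragraph{Metric spaces.} An \emph{$r$-net} is a maximal subset with pairwise distances greater than $r$. Every point is within $r$ of such a net. The \emph{doubling dimension} $d$ is the logarithm of the least number of balls of half the radius that suffices to cover any ball. Iterating this covering gives $\Pi(t)\le(4t)^d$. A net is a cover, so $\Pi(2)\ge2^d$. Comparing volumes in a coordinate subspace gives $\Pi(t)\ge t^k$. These three facts yield the bounds on $d_K$ stated above.

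\paragraph{Stable variables.} Let $\xi,\xi_1,\xi_2,\dots$ be independent with characteristic function $\exp(-|t|^{1/2})$. They have a bounded density, and $\sum_ia_i\xi_i$ is distributed as $(\sum_i|a_i|^{1/2})^2\xi$. Their use in sketching is due to Indyk~\cite{Ind}.

\section{Upper Bounds on Measurement Complexity}\label{s:upper}

Throughout this section the norm has an $(s,D)$-sketch.

\subsection{From a sketch to a single measurement}

\begin{lemma}\label{l:stable}
There are $b=O(sD)$ and a random linear functional $f$ such that, for each $z$, $f(z)$ is distributed as $\sigma(z)\xi$ for a number $\sigma(z)\in[\|z\|,b\|z\|]$.
\end{lemma}

We derive the lemma from the following average-case version, proved in Appendix~\ref{s:proofs}.

\begin{claim}\label{c:avg}
For all finitely supported distributions $\mu,\nu$ on unit vectors there is a random linear functional $\varphi$ with
\[
\Ex_\varphi\Ex_{z\sim\mu}|\varphi(z)|^{1/2}=O(1),\qquad
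\Ex_\varphi\Ex_{z\sim\nu}|\varphi(z)|^{1/2}=\Omega\bigl((sD)^{-1/2}\bigr).
\]
\end{claim}

\begin{proof}[Proof of Lemma~\ref{l:stable}]
Choose $\beta=O(\sqrt{sD})$ larger than $1$ and than the ratio of the two bounds in the claim. Let $V$ be a $(4\beta)^{-2}$-net of the unit sphere. The functions $F(z)=\sum_i|\varphi_i(z)|^{1/2}$, where the $\varphi_i$ are finitely many linear functionals, form a convex cone in $\R^V$.

Suppose that this cone misses the open box $(1,\beta)^V$. Then some nonzero $a\in\R^V$ has inner product at most $0$ with the cone and at least $0$ with the box. Write $a=a^+-a^-$. The second condition gives $\|a^+\|_1\ge\beta\|a^-\|_1$, so $a^+\ne0$. Normalize $a^+$ and $a^-$ to distributions $\nu$ and $\mu$, with $\mu$ arbitrary if $a^-=0$. The first condition now gives $\beta\,\Ex_\nu|\varphi|^{1/2}\le\Ex_\mu|\varphi|^{1/2}$ for every $\varphi$, contradicting the claim.

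So some $F$ satisfies $1\le F\le\beta$ on $V$. It is subadditive and homogeneous of degree $1/2$. Its maximum $F_{\max}$ on the sphere therefore satisfies $F_{\max}\le\beta+F_{\max}/(4\beta)$, whence $F_{\max}\le2\beta$. Its minimum is at least $1-2\beta/(4\beta)=1/2$. Take $f=4\sum_i\xi_i\varphi_i$, for which $\sigma=4F^2$, and $b=16\beta^2$.
\end{proof}

\subsection{Recovery at all scales at once}

\begin{proof}[Proof of Theorem~\ref{t:coarse}]
We first take $k+1=O(d_K)$ Gaussian measurements $Gx$. Almost surely $G$ is injective on the span of $x$ and any $k$ coordinate vectors. So $Gy=Gx$ has a $k$-sparse solution exactly when $x$ is $k$-sparse, and the solution is then $x$. This handles $\opt(x)=0$. From now on let $r=\opt(x)>0$, let $y^*\in Y$ attain it, and define the integer $J$ by $2^{J-1}<r\le2^J$.

Put $\gamma=\log(K/B)/\log K\in(0,1]$, and take $m=\lceil22d_K/\gamma\rceil$ independent copies $f_1,\dots,f_m$ of the functional of Lemma~\ref{l:stable}. Fix a constant $a$ with $\Pr[|\xi|>a]\le0.01$, and a $2^j$-net $M_j$ of $Y$ for every integer $j$. A pair $(j,y)$ with $y\in M_j$ \emph{passes} if
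\[
|f_i(x)-f_i(y)|\le ab\,2^{j+1}\quad\text{for at least half of the indices }i.
\]
The decoder outputs the point of a passing pair with the smallest $j$.

Some $y\in M_J$ is within $2^{J+1}$ of $x$. Each index violates the inequality for $(J,y)$ with probability at most $0.01$, so by Markov's inequality this pair passes with probability at least $0.98$.

Now consider any pair $(J-l,y)$ with $l\ge0$. Since $\xi$ has bounded density, each index satisfies the inequality with probability $O(b2^{-l}r/\|x-y\|)$. A union bound over at most $2^m$ sets of indices gives, for large enough $c_0$,
\begin{equation}\label{e:pass}
\Pr[(J-l,y)\text{ passes}]\le\Bigl(\frac{B\,2^{-l}r}{\|x-y\|}\Bigr)^{m/2}.
\end{equation}
Fix $h\ge0$ and put $t=2^{h+l}K$. The points of $M_{J-l}$ within $2^{h+1}Kr$ of $x$ lie within $4t\cdot2^{J-l}$ of $y^*$. Their number is thus at most $\Pi(4t)\le(4t)^{d_K}\le t^{3d_K}$. If such a point is farther than $2^hKr$ from $x$, it passes with probability at most $(B/t)^{m/2}$. This is at most $t^{-\gamma m/2}\le t^{-11d_K}$, because $B=K^{1-\gamma}\le t^{1-\gamma}$. Hence the probability that any pair with $j\le J$ and $\|x-y\|>Kr$ passes is at most
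\[
\sum_{h,l\ge0}(2^{h+l}K)^{-8}<0.01 .
\]

It remains to check that a smallest passing $j$ exists. Every $y\in Y$ has $\|x-y\|\ge r$. By~\eqref{e:pass} and the count above, the expected number of passing pairs with $j\le J$ and $\|x-y\|\le Kr$ is at most $\sum_l(2^lK)^{3d_K}(B2^{-l})^{m/2}$. This is finite, since $m/2>3d_K$. So with probability at least $0.97$ the smallest passing $j$ exists, is at most $J$, and yields a point within $Kr$ of $x$.
\end{proof}

\subsection{Refining the approximation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We use three independent groups of measurements. The first is Theorem~\ref{t:coarse} with $K_0=4B^2$. It has $O(d)$ rows and gives $y_0\in Y$ with $\|x-y_0\|\le K_0\opt(x)$. The second consists of $O(1)$ copies of $S$. The median $\Lambda$ of their estimates satisfies $\|x-y_0\|\le\Lambda\le D\|x-y_0\|$ with probability $0.99$. Condition on successful outcomes of both groups. If $\Lambda=0$ we output $y_0$. Otherwise $0<\Lambda\le DK_0\opt(x)$.

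The third group consists of $L$ copies of $S$. Let $q(y)$ be the median of their estimates of $\|x-y\|$. Put $r_i=2^{-i}\Lambda$, and let $N_i$ be an $\frac{\eps r_i}{4D}$-net of $Y$. For $i=0,1,\dots$ the decoder lets $y_{i+1}$ minimize $q$ over the points of $N_i$ within $3r_i$ of $y_i$. If $q(y_{i+1})>r_i/2$, it stops and outputs $y_{i+1}$.

Let $W$ be the union, over $0\le i\le\log(DK_0)$, of the sets of points of $N_i$ within $4r_i$ of $x$. It does not depend on the third group, and $|W|\le(1+\log(DK_0))\,\Pi(32D/\eps)$. By a Chernoff bound, $L=O(d\log(D/\eps)+\log\log(4s))$ copies ensure that, with probability $0.99$,
\[
\|x-y\|\le q(y)\le D\|x-y\|\qquad\text{for all }y\in W.
\]

Assume this holds. We show by induction that $\|x-y_i\|\le r_i$ whenever round $i$ is reached. This is true for $i=0$. If it is true for $i$, then $\opt(x)\le r_i$, so $i\le\log(DK_0)$ and all points examined in round $i$ lie in $W$. If the decoder continues, then $\|x-y_{i+1}\|\le q(y_{i+1})\le r_{i+1}$, as required. In particular the decoder stops.

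In the last round $i$, the point of $N_i$ nearest to an optimal $y^*$ is within $\opt(x)+\eps r_i/(4D)\le 2r_i$ of $x$, so it is examined. Therefore
\[
q(y_{i+1})\le D\opt(x)+\eps r_i/4\le D\opt(x)+\eps\,q(y_{i+1})/2,
\]
and $\|x-y_{i+1}\|\le q(y_{i+1})\le(1+\eps)D\opt(x)$.
\end{proof}

\section{Sparse Recovery for EMD}\label{s:emd}

We may assume that $\Delta$ is a power of two, $x\ne0$ and $\eps\le1/20$, and it is enough to reach approximation $1+O(\eps)$. Let $\kappa$ be the least perfect square that is at least $k\eps^{-4}\log(1/\eps)$. If $\kappa>\Delta^2$ we measure all of $x$, so assume $\kappa\le\Delta^2$. Fix an optimal set of centers $C^*$ for $x$.

\subsection{The grid embedding in $\ell_2$}

Choose a shift $\sigma\in\{0,\dots,\Delta-1\}^2$ uniformly at random. The \emph{root} is the square $[2\Delta]^2-\sigma$, which contains $[\Delta]^2$. Splitting it recursively into four equal squares, down to single points, gives a tree of \emph{cells}. A cell $Q$ has $\ell(Q)\times\ell(Q)$ points and diameter at most $2\ell(Q)$. Vectors over $[\Delta]^2$ are extended by zero, and the embedding is
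\[
(Tz)_Q=\ell(Q)\,z(Q).
\]
For a nonempty $P\subseteq[\Delta]^2$, let $\tail_P(z)$ be the $\ell_2$ norm of $Tz$ restricted to the cells disjoint from $P$.

\begin{lemma}\label{l:sparse}
If $z$ is $2\kappa$-sparse, then $\|Tz\|_1\le4\sqrt\kappa\,\|Tz\|_2$.
\end{lemma}
\begin{proof}
Group the cells that meet $\supp z$ by their intersection with it. These intersections form a laminar family, so there are at most $4\kappa$ groups. Each group is a chain along which the entries of $Tz$ double, so its $\ell_1$ norm is at most twice its $\ell_2$ norm. Now apply Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{l:push}
Given $z\ge0$ and a nonempty $P$, one can move the mass of each point of $z$ to a single point of $P$ so that the resulting vector $z^P$ satisfies $\|T(z-z^P)\|_2\le4\tail_P(z)$.
\end{lemma}
\begin{proof}
For each maximal cell $F$ disjoint from $P$, move all the mass of $F$ to one point $\pi(F)\in P$ in the parent of $F$. On the cells disjoint from $P$, the error has norm $\tail_P(z)$.

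A cell $Q$ that meets $P$ loses no mass, since if it contains $F$ it contains the parent of $F$. It gains the mass of $F$ only if it contains $\pi(F)$ and is a proper descendant of the parent of $F$. In that case $\ell(Q)=2^{-i}\ell(F)$ for some $i\ge0$, and its entry grows by $2^{-i}(Tz)_F$. For fixed $i$, each $F$ affects at most one $Q$, and each $Q$ is affected by at most three cells $F$. So on these cells the error has norm at most $\sum_i2^{-i}\sqrt3\tail_P(z)$. The total is at most $\sqrt{13}\tail_P(z)$.
\end{proof}

The next lemma is the step at which the number of scales drops out.

\begin{lemma}\label{l:tail}
With probability at least $0.9$ over the shift, there is a set $P$ of at most $\kappa$ points with $\tail_P(x)=O(\opt(x)/\sqrt\kappa)$.
\end{lemma}
\begin{proof}
If $\opt(x)=0$, take $P=C^*$. Otherwise put $\lambda=160\opt(x)/\kappa$. Call a cell \emph{free} if it is disjoint from $C^*$, and let
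\[
X=\sum_{Q\text{ free}}\min\bigl((Tx)_Q^2,\lambda^2\bigr).
\]
We claim that $\Ex X\le8\lambda\opt(x)$. Let $\psi(u)=\min(u,\lambda^2/u)$, and let $Q_j(p)$ be the cell of side $2^j$ containing $p$. Since $\min(u^2,\lambda^2)=u\psi(u)$ and the root is not free,
\begin{equation}\label{e:X}
X=\sum_{p\in\supp x}x_p\sum_{j=0}^{\log\Delta}2^j\,\mathbf 1[Q_j(p)\text{ is free}]\;\psi\bigl((Tx)_{Q_j(p)}\bigr).
\end{equation}

Fix $p\in\supp x$ and its nearest center $c\in C^*$. Write $Q_j(p)=H_j\times I_j$, where the intervals $H_j$ depend only on $\sigma_1$ and the intervals $I_j$ only on $\sigma_2$. If $Q_j(p)$ is free, then $c_1\notin H_j$ or $c_2\notin I_j$. We bound the contribution of the first case, assuming by symmetry that $c_1\le p_1$.

Condition on $\sigma_2$. We have $H_j=[p_1-t,\,p_1-t+2^j)$ with $t$ uniform in $\{0,\dots,2^j-1\}$, and $c_1\notin H_j$ means $t<p_1-c_1$. The probability $2^{-j}$ of each offset cancels the factor $2^j$ in~\eqref{e:X}. So the expected contribution to the inner sum is at most
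\[
\sum_{0\le t<p_1-c_1}\ \sum_{j:\,t<2^j\le\Delta}\psi(u_{t,j}),\qquad
u_{t,j}=2^j\,x\bigl([p_1-t,\,p_1-t+2^j)\times I_j\bigr).
\]
For fixed $t$ these rectangles are nested and contain $p$. As $x\ge0$, we get $u_{t,j+1}\ge2u_{t,j}>0$. Hence the terms with $u_{t,j}\le\lambda$ sum to at most $2\lambda$, and so do the remaining terms. Each of the two cases thus contributes at most $4\lambda|p-c|$, which proves the claim.

With probability at least $0.9$ we have $X\le80\lambda\opt(x)=\lambda^2\kappa/2$. Then at most $\kappa/2$ free cells have $(Tx)_Q>\lambda$. Let $P$ consist of $C^*$ and one point of $\supp x$ from each of these cells. Then $|P|\le\kappa$ and $\tail_P(x)^2\le X=O(\opt(x)^2/\kappa)$.
\end{proof}

\subsection{Dimension reduction}

A nonempty set $P$ splits the cells into \emph{layers}. Layer $0$ consists of the cells that meet $P$. Every other cell lies in the layer after that of its parent. Write $w^{(i)}$ for the restriction of $w$ to layer $i$. If $z\ge0$ on a cell, the entries of $Tz$ at its children are non-negative and sum to half of its own entry. Consequently, if $z\ge0$ outside $P$ and $w=Tz$, then
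\begin{equation}\label{e:decay}
\|w^{(i)}\|_1\le2^{1-i}\|w\|_1,\qquad\|w^{(i)}\|_2\le2^{1-i}\|w\|_2\qquad(i\ge0).
\end{equation}
If $|P|\le\kappa$, then layer $0$ has at most $\sum_{j=0}^{\log 2\Delta}\min(\kappa,4^j)\le M:=\kappa\log(16\Delta^2/\kappa)$ cells, and layer $i$ has at most $4^iM$.

Let $q$ be the least even integer that is at least $4\kappa+\kappa\log(5eM/\kappa)$, and let $m$ be a large enough constant multiple of $q$. This $m$ obeys the bound of Theorem~\ref{t:emd}. Let $A$ have $m$ rows, one column per cell, and $2q$-wise independent entries uniform in $\{\pm1/\sqrt m\}$, chosen independently of the shift. For a unit vector $v$ we have $\Ex\|Av\|_2^2=1$ and the standard Johnson--Lindenstrauss moment bound
\begin{equation}\label{e:jl}
\bigl(\Ex(\|Av\|_2^2-1)^q\bigr)^{1/q}\le\eta_0=O(\sqrt{q/m}).
\end{equation}
Indeed, for fully independent entries this is Bernstein's inequality for an average of $m$ squared subgaussian variables, and the moment is the expectation of a polynomial of degree $2q$ in the entries.

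\begin{lemma}\label{l:rip}
Fix the shift and a nonempty set $P$ of at most $\kappa$ points, and let $\eta=10^{-3}$. With probability at least $0.95$, every $z$ that is non-negative outside $P$ satisfies
\[
\bigl|\,\|ATz\|_2-\|Tz\|_2\bigr|\le\eta\bigl(\|Tz\|_2+\|Tz\|_1/\sqrt\kappa\bigr).
\]
\end{lemma}
\begin{proof}
Let $V_i$ be the set of $\kappa$-sparse vectors of $\ell_2$ norm at most $1$ that are supported on layer $i$. Taking a $1/2$-net for each maximal support, we get $N_i\subseteq V_i$ with $V_i\subseteq2\,\mathrm{conv}(N_i)$ and $|N_i|\le(5e4^iM/\kappa)^\kappa$. By the choice of $q$, $|N_i|^{1/q}\le2^{1+i/2}$.

Put $H=A^\top A-I$ and $Z_{ij}=\max\{|u^\top Hv|:u\in N_i,\ v\in N_j\}$. By~\eqref{e:jl} and polarization, each $u^\top Hv$ has $L_q$ norm at most $\eta_0$. Hence $\Ex Z_{ij}\le(|N_i||N_j|)^{1/q}\eta_0\le4\eta_0 2^{(i+j)/2}$. So $Z=16\sum_{i,j}2^{-i-j}Z_{ij}$ has expectation $O(\eta_0)$, and $Z\le\eta^2$ with probability $0.95$ once $m/q$ is large enough.

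Let $w=Tz$ and $R=\|w\|_2+\|w\|_1/\sqrt\kappa$. Sort the entries of $w^{(i)}$ by magnitude and cut them into blocks of size $\kappa$. The $\ell_2$ norm of each block after the first is at most $1/\sqrt\kappa$ times the $\ell_1$ norm of the preceding block. By~\eqref{e:decay}, the $\ell_2$ norms of the blocks therefore sum to at most $2^{1-i}R$. Expanding $w^\top Hw$ over pairs of blocks gives
\[
\bigl|\,\|Aw\|_2^2-\|w\|_2^2\bigr|\le\sum_{i,j}4Z_{ij}\cdot2^{1-i}R\cdot2^{1-j}R=ZR^2\le\eta^2R^2 .
\]
The lemma follows since $|\alpha-\beta|^2\le|\alpha^2-\beta^2|$ for $\alpha,\beta\ge0$.
\end{proof}

\subsection{From $\ell_2$ error to EMD}

\begin{lemma}\label{l:core}
Let $y\ge0$ be $\kappa$-sparse and $w\ge0$ be $k$-sparse, both of the same mass as $x$. If $\|T(x-y)\|_2=O(\opt(x)/\sqrt\kappa)$ and $\EMD(y,w)\le(1+\eps)\opt(y)$, then $\EMD(x,w)\le(1+O(\eps))\opt(x)$.
\end{lemma}

The proof uses two claims, which are proved in Appendix~\ref{s:proofs}.

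\begin{claim}\label{c:whitney}
If $y\ge0$ is $\kappa$-sparse, then $\cost(y,C^*)\le6\opt(x)+6\sqrt\kappa\,\|T(x-y)\|_2$.
\end{claim}

\begin{claim}\label{c:expand}
Let $C\subseteq[\Delta]^2$ have between $1$ and $k$ points, and let $\phi:C\to\R$ be $(1-\eps)$-Lipschitz. Put
\[
f(p)=\min_{c\in C}\bigl(\phi(c)+|p-c|\bigr),\quad g(p)=f(p)-\dist(p,C^*),\quad\rho(p)=\dist(p,C)+\dist(p,C^*).
\]
There are a number $a_0$ and a vector $a=(a_Q)$ with $\|a\|_2^2=O(k\eps^{-2}\log(1/\eps))$ such that, for all $p$ in the root,
\[
\Bigl|g(p)-a_0-\sum_{Q\ni p}a_Q\ell(Q)\Bigr|\le8\eps\rho(p).
\]
\end{claim}

\begin{proof}[Proof of Lemma~\ref{l:core}]
Let $f_0$ be $1$-Lipschitz with $\langle f_0,x-w\rangle=\EMD(x,w)$. Apply Claim~\ref{c:expand} with $C=\supp w$ and $\phi=(1-\eps)f_0$. The function $f$ is $1$-Lipschitz, and $f\ge(1-\eps)f_0$ with equality on $C$. Therefore
\begin{align*}
(1-\eps)\EMD(x,w)&\le\langle f,x-y\rangle+\langle f,y-w\rangle\\
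&\le\langle f,x-y\rangle+(1+\eps)\cost(y,C^*)\\
&=\langle g,x-y\rangle+\opt(x)+\eps\cost(y,C^*).
\end{align*}
By Claim~\ref{c:whitney}, $\cost(y,C^*)=O(\opt(x))$. Since $x$ and $y$ are non-negative and have equal mass, Claim~\ref{c:expand} gives
\[
\langle g,x-y\rangle\le\|a\|_2\|T(x-y)\|_2+8\eps\langle\rho,x+y\rangle .
\]
The first term is $O(\eps)\opt(x)$ by the choice of $\kappa$. For the second, $\langle\rho,x\rangle\le\EMD(x,w)+\opt(x)$ and $\langle\rho,y\rangle\le\EMD(y,w)+\cost(y,C^*)=O(\opt(x))$. Altogether $(1-9\eps)\EMD(x,w)\le(1+O(\eps))\opt(x)$.
\end{proof}

\subsection{The recovery scheme}\label{s:scheme}

\begin{proof}[Proof of Theorem~\ref{t:emd}]
We measure $ATx$ and the mass of $x$. Let $\Yc$ be the set of non-negative $\kappa$-sparse vectors over $[\Delta]^2$ with this mass. The decoder finds $\widehat y\in\Yc$ minimizing the residual $\res(y)=\|ATx-ATy\|_2$. It outputs optimal $k$-median centers of $\widehat y$, each weighted by the mass of its cluster in $\widehat y$.

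Take $P$ from Lemma~\ref{l:tail} and $y^\circ=x^P\in\Yc$ from Lemma~\ref{l:push}. Neither depends on $A$. By Markov's inequality, $\res(y^\circ)^2\le20\|T(x-y^\circ)\|_2^2$ with probability $0.95$. So with probability at least $0.8$, the conclusion of Lemma~\ref{l:rip} holds for $P$ and
\[
e_0:=\max\bigl(\|T(x-y^\circ)\|_2,\ \res(y^\circ)\bigr)=O(\opt(x)/\sqrt\kappa).
\]
Put $\delta(y)=\|T(y-y^\circ)\|_2$. For $y\in\Yc$, the vector $y-y^\circ$ is $2\kappa$-sparse and non-negative outside $P$. Lemmas~\ref{l:sparse} and~\ref{l:rip} then give
\begin{equation}\label{e:res}
\delta(y)/2-e_0\le\res(y)\le2\delta(y)+e_0\qquad\text{for all }y\in\Yc .
\end{equation}
As $\res(\widehat y)\le e_0$, we get $\delta(\widehat y)\le4e_0$ and $\|T(x-\widehat y)\|_2\le5e_0$. Lemma~\ref{l:core} completes the proof.
\end{proof}

\appendix

\section{Proofs from Sections~\ref{s:upper} and~\ref{s:emd}}\label{s:proofs}

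\begin{proof}[Proof of Claim~\ref{c:avg}]
Put $w_i=\min(1,(s/i)^{3/2})$ for $i\ge1$, so that $\sum_iw_i\le3s$. Independently draw the sketch, vectors $z_1,z_2,\dots$ from $\mu$, standard Gaussians $\gamma_1,\gamma_2,\dots$, and a centered Gaussian vector $g_0$ of full rank with $\Ex\|g_0\|\le1$. Let
\[
g=g_0+\sum_i\gamma_iw_iz_i,\qquad\text{so that }\Ex\|g\|\le4s .
\]
Let $\omega$ denote the sketch together with the $z_i$. Given $\omega$, the vector $Sg$ is a centered Gaussian whose covariance $\Sigma$ has the same range as $S$. Using the pseudoinverse $\Sigma^+$, define the Euclidean seminorm $|z|_\omega=((Sz)^\top\Sigma^+Sz)^{1/2}$. It has two properties.
\begin{enumerate}
\item[(i)] If $Sz=\sum_i\alpha_iw_iSz_i$, then $|z|_\omega\le\|\alpha\|_2$. This holds because $\Sigma\succeq\sum_iw_i^2(Sz_i)(Sz_i)^\top$.
\item[(ii)] Given $\omega$, the total variation distance between $Sg$ and $S(g+z)$ is at most $|z|_\omega/2$. This is Pinsker's inequality for two Gaussians with the same covariance.
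\end{enumerate}
Given $\omega$, let $\varphi$ be a centered Gaussian linear functional such that $\varphi(z)$ has variance $|z|_\omega^2$. Then $\Ex|\varphi(z)|^{1/2}$ is an absolute constant times $\Ex|z|_\omega^{1/2}$, and it remains to bound the latter.

\emph{Upper bound.} Let $z\sim\mu$ and $L=2^js$ with $j\ge0$. Form the matrix with columns $v_0=Sz$ and $v_i=Sz_i$ for $1\le i\le L$, and let $H$ be the orthogonal projection onto its row space. The trace of $H$ is at most $s$ and the columns are exchangeable. So $h=H_{00}$ has mean at most $s/L$, and $h\le1/2$ except with probability $2^{1-j}$.

We have $v_0=\sum_{i\ge0}H_{i0}v_i$ and $\sum_{i\ge0}H_{i0}^2=h$. If $h\le1/2$, solving for $v_0$ expresses it through $v_1,\dots,v_L$ with coefficients of squared norm $h/(1-h)\le1$. Then~(i) gives $|z|_\omega\le1/w_L=2^{3j/2}$. Hence
\[
\Ex|z|_\omega^{1/2}\le1+\sum_{j\ge0}2^{1-j}\,2^{3(j+1)/4}=O(1).
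\]

\emph{Lower bound.} Fix any unit vector $z$, and put $R=400s$ and $t=3DR$. With probability at least $0.99$ we have $\|g\|\le R$, and then $\|g+tz\|>DR$. Since $g$ is independent of the sketch,
\[
\Pr[E(Sg)\le DR]-\Pr[E(S(g+tz))\le DR]\ge\tfrac13-0.02>0.3 .
\]
By~(ii), $\Ex\min(1,t|z|_\omega/2)\ge0.3$. As $\min(1,u)\le\sqrt u$, we get $\Ex|z|_\omega^{1/2}\ge0.3\sqrt{2/t}=\Omega((sD)^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{c:whitney}]
Let $\mathcal W$ be the family of maximal cells $Q$ with $\dist(Q,C^*)\ge\ell(Q)$. These cells partition the points outside $C^*$, and $\sum_{Q\in\mathcal W}(Tx)_Q\le\opt(x)$. The parent of $Q\in\mathcal W$ is within $2\ell(Q)$ of $C^*$, so every point of $Q$ is within $6\ell(Q)$ of $C^*$. Thus $\cost(y,C^*)\le6\sum_Q(Ty)_Q$, where the sum is over the at most $\kappa$ cells of $\mathcal W$ that meet $\supp y$. Write $Ty=Tx+T(y-x)$ and apply Cauchy--Schwarz to the second part.
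\end{proof}

\begin{proof}[Proof of Claim~\ref{c:expand}]
The function $f$ is $1$-Lipschitz and equals $\phi$ on $C$, while $g$ and $\rho$ are $2$-Lipschitz. Let $c(p)\in C$ attain the minimum in $f(p)$, and let $c^*(p)$ be a nearest point of $C^*$. Comparing $c(p)$ with the point of $C$ nearest to $p$ gives
\[
|p-c(p)|\le\dist(p,C)+(1-\eps)\bigl(|p-c(p)|+\dist(p,C)\bigr),
\]
so $|p-c(p)|\le2\rho(p)/\eps$.

\emph{Nets.} Let $Z_0=C\cup C^*$, and for $j\ge1$ let $Z_j$ be a $2^{j-1}$-net of $Z_{j-1}$. Every point of $Z_0$ is within $2^j$ of $Z_j$. Put $L=5/\eps^2$. Call a pair $(j,z)$ with $z\in Z_j$ \emph{crowded} if another point of $Z_j$ lies within $4L2^j$ of $z$.

Let $b=\lceil\log(16L)\rceil$. The points of $Z_{j+b}$ are more than $8L2^j$ apart. So those that are crowded at level $j$ have distinct neighbors in $Z_j\setminus Z_{j+b}$. Level $j$ therefore has at most $2(|Z_j|-|Z_{j+b}|)$ crowded pairs. Summing over $j$, there are at most $2b|Z_0|=O(k\log(1/\eps))$ crowded pairs in all.

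\emph{Values on cells.} Call $Q$ \emph{active} if $\min_Q\rho\le\ell(Q)/\eps$. The root is active, and so is the parent of an active cell. Let $Q$ be active with side $\ell=2^j$, and let $Z(Q)$ be the set of points of $Z_j$ within $L\ell$ of $Q$. Every $p\in Q$ has $\rho(p)\le2\ell/\eps$, so $c(p)$ and $c^*(p)$ are within $4\ell/\eps^2$ of $p$. Each of them is thus within $\ell$ of a point of $Z(Q)$. In particular $Z(Q)\ne\emptyset$.

If $\ell>1$ and $Z(Q)$ is a single point $z$, set $v_Q=f(z)$. Otherwise let $v_Q$ be the value of $g$ at any point of $Q$. In both cases
\begin{equation}\label{e:value}
|g(p)-v_Q|\le4\ell(Q)\qquad\text{for all }p\in Q .
\end{equation}
In the second case this is the Lipschitz bound. In the first, $g(p)=f(c(p))+|p-c(p)|-|p-c^*(p)|$, and both centers are within $\ell$ of $z$.

Let $a_0$ be the value of the root. For an active $Q$ with parent $Q'$ put $a_Q=(v_Q-v_{Q'})/\ell(Q)$, and put $a_Q=0$ for all other cells. By~\eqref{e:value}, $|a_Q|\le12$. The sum $a_0+\sum_{Q\ni p}a_Q\ell(Q)$ telescopes to the value of the smallest active cell $Q$ containing $p$. If this cell is a single point, the value is $g(p)$. Otherwise its child containing $p$ is not active, so $\ell(Q)<2\eps\rho(p)$, and~\eqref{e:value} bounds the error by $8\eps\rho(p)$.

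\emph{Counting nonzero coefficients.} There are $O(k/\eps^2)$ active cells of side $1$. Let $Q$ be active with side $\ell=2^j>1$ and parent $Q'$. Choose $z\in Z_j$ within $2\ell/\eps$ of $Q$, which is possible because $Q$ is within $\ell/\eps$ of $Z_0$. Every point of $Z(Q)\cup Z(Q')$ belongs to $Z_j$ and lies within $2L\ell+4\ell+2\ell/\eps\le4L\ell$ of $z$. If $(j,z)$ is not crowded, it follows that $Z(Q)=Z(Q')=\{z\}$, so $a_Q=0$. Each crowded pair is chosen by $O(\eps^{-2})$ cells. Hence $a$ has $O(k\eps^{-2}\log(1/\eps))$ nonzero entries, each of magnitude at most $12$.
\end{proof}

\section{Lower Bound on Measurement Complexity}\label{s:lower}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Clearly $m\ge1$. Fix $t\ge K$ and let $N=\Pi(t)$. Let $y_1,\dots,y_N\in Y$ lie within $R$ of $y_0$ and have pairwise distances greater than $R/t$. Put $\theta=1/(6Kt)$. For independent uniform indices $U_0,U_1,\ldots\in[N]$, let
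\[
x=y_0+z,\qquad z=\sum_{i\ge0}\theta^i(y_{U_i}-y_0).
\]
Then $\opt(x)\le\|x-y_{U_0}\|\le2\theta R$. A successful decoder outputs a point within $(K+1)\cdot2\theta R\le R/(2t)$ of $y_{U_0}$, and this determines $U_0$. Fix the randomness of the scheme so that it succeeds with probability at least $2/3$ over $x$, and let $W=Az\in\R^m$. By Fano's inequality,
\[
I(U_0;W)\ge\tfrac23\log N-1 .
\]

Let $G$ be an independent standard Gaussian vector in $\R^m$, let $h$ denote differential entropy, and put
\[
\Phi(\sigma)=I(W;W+\sigma G)=h(W+\sigma G)-h(\sigma G)\ge0 .
\]
Since $W$ is bounded, $\Phi(\sigma)\le m\log(1/\sigma)+c$ for $\sigma\le1$, with $c$ independent of $\sigma$. Also $W=A(y_{U_0}-y_0)+\theta W'$, where $W'$ is distributed as $W$ and is independent of $U_0$. Hence $h(W+\sigma G\mid U_0)-h(\sigma G)=\Phi(\sigma/\theta)$, that is,
\[
I(U_0;W+\sigma G)=\Phi(\sigma)-\Phi(\sigma/\theta).
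\]
Summing over $\sigma=\theta,\dots,\theta^L$ gives $\sum_{i=1}^LI(U_0;W+\theta^iG)\le Lm\log(1/\theta)+c$. Mutual information is lower semicontinuous under convergence in distribution. So dividing by $L$ and letting $L\to\infty$ yields $I(U_0;W)\le m\log(1/\theta)\le5m\log t$. Therefore $\log N/\log t\le\frac32(5m+1)\le9m$ for every $t\ge K$.
\end{proof}

\section{Streaming and Running Time}\label{s:stream}

We prove Theorem~\ref{t:stream}, using the notation and the success event of Section~\ref{s:scheme}. Since $x$ is an integer vector, so is $y^\circ=x^P$.

\paragraph{Space.} Every $z$ satisfies $\|Tz\|_1\le4\Delta\|z\|_1$. So the entries of $\sqrt m\,ATx$ are integers of magnitude at most $4N\Delta$, and they can be maintained modulo $8N\Delta+1$. The shift and the $2q$-wise independent signs need a seed of $O(q\log(2\Delta))$ bits. The analysis in Section~\ref{s:scheme} only uses $\res(\widehat y)\le\res(y^\circ)$, so the decoder may enumerate the integer vectors of $\Yc$ and then the sets of centers. This takes $O(\kappa\log(N\Delta))$ further bits.

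\paragraph{Time.} We replace the enumeration of $\Yc$ by an iteration that halves the error.

\begin{claim}\label{c:step}
Given $y\in\Yc$ and $r\ge1/4$, one can compute in polynomial time a vector $y'\in\Yc$ with $O(\log(N\Delta))$-bit entries such that $\delta(y)\le r$ implies $\delta(y')\le20e_0+r/4$.
\end{claim}
\begin{proof}
Consider the layers defined by $\supp y$. Let $U$ consist of $\supp y$ and one point of $[\Delta]^2$ from each cell of layers $1,\dots,13$ that meets $[\Delta]^2$. Then $|U|=O(M)$. Let $v$ minimize $\res(v)$ over the non-negative vectors on $U$ that have the mass of $x$ and satisfy $\|T(v-y)\|_1\le8\sqrt\kappa\,r$. This is a convex quadratic program of polynomial size, feasible because of $y$, so it can be solved in polynomial time~\cite{KTK}.

Next find a set $P'$ of at most $\kappa$ points that minimizes $\tail_{P'}(v)$. We may take $P'\subseteq\supp v$, because moving a point to a support point of its smallest cell of positive mass does not increase the tail. So $P'$ is found by dynamic programming over the tree of cells that meet $\supp v$. Let $y'$ be $v^{P'}$ with its weights rounded, keeping them non-negative, on $P'$ and of the same total. With $O(\log(N\Delta))$ bits per weight, rounding changes $\delta$ by at most $r/10$.

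Suppose that $\delta(y)\le r$. A cell that is disjoint from $U$ and carries mass of $y^\circ$ lies beyond layer $13$. Applying~\eqref{e:decay} to $y^\circ-y$, which is non-negative outside $\supp y$, gives $\tail_U(y^\circ)\le2^{-12}r$. By Lemma~\ref{l:push}, $u=(y^\circ)^U$ belongs to $\Yc$ and has $\delta(u)\le\eta r$. By Lemma~\ref{l:sparse}, $u$ is feasible for the program, so~\eqref{e:res} gives $\res(v)\le e_0+2\eta r$. Thus
\[
\|AT(v-y^\circ)\|_2\le2e_0+2\eta r,\qquad
\|T(v-y^\circ)\|_1\le\|T(v-y)\|_1+\|T(y-y^\circ)\|_1\le12\sqrt\kappa\,r .
\]
The vector $v-y^\circ$ is non-negative outside $P$, so Lemma~\ref{l:rip} gives $\delta(v)\le4e_0+28\eta r$. Finally $\tail_{P'}(v)\le\tail_P(v)\le\delta(v)$, and Lemma~\ref{l:push} gives
\[
\delta(y')\le5\delta(v)+r/10\le20e_0+r/4 .\qedhere
\]
\end{proof}

Start from any $1$-sparse $y_0\in\Yc$ and put $r_t=8N\Delta\,2^{-t}$, so that $\delta(y_0)\le r_0$. Obtain $y_{t+1}$ from $(y_t,r_t)$ by the claim, until $r_t\le1/4$. List all iterates, together with those of their coordinatewise nearest-integer roundings that lie in $\Yc$. Output the listed vector $\widehat y$ of least residual.

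If $\delta(y_t)\le r_t$ and $r_t\ge80e_0$, then $\delta(y_{t+1})\le r_{t+1}$. So either some iterate has $\delta\le80e_0$, or the last one has $\delta\le1/4$. In the second case its rounding is $y^\circ$, since $\|z\|_\infty\le\|Tz\|_2$. In both cases the list contains a vector with $\delta\le80e_0$, and~\eqref{e:res} gives $\|T(x-\widehat y)\|_2=O(e_0)$. By Lemma~\ref{l:core}, $\widehat y$ is the weighted set required in Theorem~\ref{t:stream}. \qed

\end{document}
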